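\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
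\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\Free}{\mathfrak F}
\newcommand{\Tri}{\mathfrak T}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Algebraic models for group actions on C*-algebras]{On algebraic models
for the classification of group actions on C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We ask whether the classification of group actions on Kirchberg algebras
  reduces to homological algebra. We show that the equivariant bootstrap class
  of a finite group of large \(2\)-rank is not an algebraic triangulated
  category. So no differential graded ring describes it. The same happens
  locally at each odd prime for suitable finite groups. Let \(G\) be a
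  torsion-free amenable group with an \(n\)-dimensional classifying space. We
  classify its outer actions on stable UCT Kirchberg algebras by
  \(\Z/2\)-graded complexes of \(G\)-modules, once the primes up to
  \((n+3)/2\) are inverted. At every prime, this classification fails for some
  poly-\(\Z\) group. In particular, there is an action of \(\Z^{28}\) on the
  ordered K-theory of a simple AF-algebra that does not lift to the algebra.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The dynamical Kirchberg--Phillips Theorem of Gabe and Szab\'o~\cite{GS} says
that two pointwise outer actions of a countable amenable group~\(G\) on stable
Kirchberg algebras are cocycle conjugate exactly when they are
\(\KK^G\)-equivalent. Meyer~\cite{Meyer} has shown that any action on a
separable nuclear \(\Cst\)-algebra is \(\KK^G\)-equivalent to an action of
this kind. These two theorems settle the analytic half of the classification
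problem. The other half is to describe the objects of the equivariant bootstrap
class \(\Boot^G\) by manageable invariants. Gabe and Szab\'o follow Meyer in
calling it the algebraic side of the problem, and they point out that it is
largely unsolved.

The known answers for compact groups are indeed algebraic. For a group of prime
order, K\"ohler~\cite{Koehler} has classified the objects of \(\Boot^G\) by
exact modules over a certain ring, and Meyer~\cite{Meyer} has made this explicit
for actions on Cuntz algebras. Meyer and Nadareishvili have extended K\"ohler's
Universal Coefficient Theorem to cyclic groups of squarefree order~\cite{MNa2}.
They also treat any finite group after inverting its order~\cite{MNa1}; the
rational case is due independently to Bouc, Dell'Ambrogio and
Martos~\cite{BDM}. For the circle group, Bentmann and Meyer~\cite{BM} use a
module together with an obstruction class in \(\Ext^2\). Larger groups should
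need more obstruction classes. It is natural to hope that a differential graded
ring organises all of them, so that an action becomes a chain complex up to
quasi-isomorphism.

Our main result is that this hope is false. A triangulated category is called
\emph{algebraic} if it is equivalent, as a triangulated category, to the
homotopy category of a pretriangulated differential graded category
(see~\cite{Keller, Schwede}). This covers derived categories of rings and of
differential graded rings, homotopy categories of complexes, stable categories of
Frobenius categories, and all their triangulated subcategories. We prove that
\(\Boot^G\) is not algebraic for any finite group~\(G\) that contains
\((\Z/2)^{28}\) (Theorem~\ref{the:main_2}). The obstruction already occurs
among objects built from finitely many copies of \(\Cont(G)\). Inverting the
prime~\(2\) does not help in general. For each odd prime~\(p\), there is a
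product of finite dihedral groups whose bootstrap class is not algebraic even
after inverting all other primes (Theorem~\ref{the:main_odd}). The method also
applies to non-simple \(\Cst\)-algebras with finitely many ideals
(Example~\ref{exa:finite_space}).

For a torsion-free amenable group, the known answer is topological. By
\cite{Meyer, GS}, the outer actions on a stable Kirchberg algebra~\(A\)
correspond to principal \(\Aut(A)\)-bundles over \(BG\). This was conjectured
by Izumi, and Izumi and Matui~\cite{IM1, IM2} had treated poly-\(\Z\) groups
before. We turn this into an algebraic classification at large primes. Assume that
\(BG\) has dimension~\(n\) and that the primes up to \((n+3)/2\) are invertible
in K-theory. Then outer actions on stable UCT Kirchberg algebras correspond to
quasi-isomorphism classes of \(\Z/2\)-graded complexes of \(G\)-modules
(Theorem~\ref{the:large_primes}). In particular, every countable \(G\)-module
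in which these primes are invertible occurs as K-theory. Some restriction on
the primes is necessary. For each prime~\(p\), we find a \(p\)-local module over
a poly-\(\Z\) group that is not \(\K_0(A)\) for any action with \(\K_1(A)=0\)
(Theorem~\ref{the:no_lift}). For \(p=2\), the group is \(\Z^{28}\). This
contrasts with the lifting theorems for certain finite groups by
Spielberg~\cite{Spielberg} and Katsura~\cite{Katsura}.

The source of all these counterexamples is the first non-trivial differential in
the Atiyah--Hirzebruch spectral sequence. We start with a cohomology class on a
simplicial complex that does not lift to K-theory, and we encode it in a
commuting cube of Abelian groups. For a finite group, this produces a chain
complex in \(\Boot^G\) that cannot be assembled into a single object. The harder
point is to compare this with an \emph{arbitrary} algebraic model, about which
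we only know the K-theory groups. Such a model may have non-trivial higher
products. But they are torsion classes because \(G\) is finite, and so they
vanish on a free Abelian group that maps to~\(G\). Hence our complex can be
assembled in any algebraic model. At odd primes, a vanishing result for
Hochschild cohomology replaces this argument.

Several ideas here have precedents. Carlsson~\cite{Carlsson} has used Steenrod
operations to show that some modules over finite groups are not realised by
equivariant Moore spaces. The Atiyah--Hirzebruch differential appears for
bundles of \(\Cst\)-algebras in the work of Dadarlat and Pennig~\cite{DP}.
Realisation obstructions in Hochschild cohomology are studied by Benson, Krause
and Schwede~\cite{BKS}, and their topological versions by Sagave~\cite{Sagave},
who also treats the K-theory spectrum. That stable homotopy theory becomes
algebraic at large primes is a principle due to Franke (see~\cite{PP}).

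We do not obtain a classification for general finite groups. Our theorems show
that it cannot come from an exact equivalence with a category of chain complexes;
they do not exclude invariants of another kind. The number \(28\) is surely not
optimal. We also do not know whether \(\Boot^G\) can be algebraic for a
\(p\)-group of large rank if \(p\) is odd.

\section{Group actions and module spectra}
\label{sec:spectra}

All groups are countable and discrete and all \(\Cst\)-algebras are separable.
We use ring spectra and their modules as in~\cite{Lurie}. We write \(\Sph\) for
the sphere spectrum and \(\Sigma\) for the translation functor of a triangulated
category. A ring is identified with its Eilenberg--Mac Lane spectrum. A
\emph{diagram} of spectra is a functor of \(\infty\)-categories. For a
spectrum~\(M\), we let \(M/p\defeq M\otimes\Sph/p\).

Let \(\KU\) be the complex K-theory spectrum, \(\ku\) its connective cover, and
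\(\beta\in\pi_2\ku\) the Bott element. The \emph{reduction} of a
\(\ku\)-module~\(Y\) is the \(\Z\)-module \(\Z\otimes_\ku Y\), which is the
cofibre of \(\beta\colon\Sigma^2Y\to Y\). We call~\(Y\) a \emph{lift} of its
reduction. We use the same words for diagrams, for modules with a group action,
and for modules over truncations of~\(\ku\). If a \(\KU\)-module~\(X\) has
\(\pi_1X=0\), then its connective cover \(\tau_{\ge0}X\) is a lift of
\(\pi_0X\).

Let \(\Free^G\) be the localising subcategory of \(\KK^G\) generated by
\(\Cont_0(G)\). If \(G\) is finite, then \(\Free^G\subseteq\Boot^G\). The
following is standard Morita theory; compare~\cite{BD} for finite groups.

\begin{proposition}
  \label{pro:U}
  There is an exact functor~\(U\) from \(\KK^G\) to the homotopy category of
  \(\KU[G]\)-modules with \(\pi_*U(A)\cong\K_*(A)\) as \(G\)-modules. It
  restricts to an equivalence from \(\Free^G\) onto the modules with countable
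  homotopy groups.
\end{proposition}

\begin{proof}
  Bunke, Engel and Land~\cite{BEL} build a stable symmetric monoidal
  \(\infty\)-category with countable coproducts whose homotopy category is the
  triangulated category \(\KK^G\) of~\cite{MN}. Its mapping spectra are
  \(\KU\)-modules. Let \(U(A)\) be the mapping spectrum from \(\Cont_0(G)\)
  to~\(A\), with \(G\) acting through the right translations on \(\Cont_0(G)\).
  Since induction is left adjoint to restriction, \(\pi_*U(A)\cong\K_*(A)\).
  So \(U\) preserves countable coproducts and maps \(\Cont_0(G)\) to the free
  module of rank one. Then \(U\) is bijective on arrows out of the suspensions
  of \(\Cont_0(G)\), and hence on arrows out of any object of \(\Free^G\). A
  module with countable homotopy groups is built from countably many free
  modules by cones and a sequential colimit. So it belongs to the essential
  image.
\end{proof}

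\section{Actions of torsion-free groups at large primes}
\label{sec:large_primes}

We begin with the range where an algebraic classification exists.

\begin{theorem}
  \label{the:large_primes}
  Let \(G\) be a torsion-free amenable group whose classifying space is a
  CW-complex of dimension \(n\ge1\). Let \(R\subseteq\Q\) be a subring in which
  all primes \(p\le(n+3)/2\) are invertible. There is a bijection between
  \begin{enumerate}
  \item cocycle conjugacy classes of pointwise outer actions of~\(G\) on stable
    UCT Kirchberg algebras whose K-theory is an \(R\)-module, and
  \item quasi-isomorphism classes of \(\Z/2\)-graded complexes of
    \(R[G]\)-modules with countable homology.
  \end{enumerate}
  It identifies K-theory with homology as a \(\Z/2\)-graded \(G\)-module.
\end{theorem}

\begin{proof}
  The Higson--Kasparov Theorem implies \(\C\in\Free^G\) (see \cite{HK, MN}).
  Tensoring with~\(A\) shows that any action on a UCT algebra~\(A\) belongs to
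  \(\Free^G\). Conversely, each object of \(\Free^G\) is equivalent to an action
  on a nuclear UCT algebra. By \cite[Theorem~2.1]{Meyer}, we may take a
  pointwise outer action on a stable Kirchberg algebra. This is unique up to
  cocycle conjugacy by \cite[Theorem~A]{GS}.

  Let \(k\) be one of the two \(E_\infty\)-rings \(\ku\otimes\Sph_R\) and
  \(R[\beta]\), where \(\Sph_R\) is the sphere localised at~\(R\). By
  Proposition~\ref{pro:U}, the classes in~(1) are the isomorphism classes of
  local systems of \(k[\beta^{-1}]\)-modules on \(BG\) with countable homotopy
  groups, for the first choice of~\(k\). The classes in~(2) are the same for the
  second choice. The local systems with a given fibre~\(X\) are classified by
  \([BG,B\Aut(X)]\). So we must compare these sets.

  Let \(\ell\ge3\) be the smallest prime above \((n+3)/2\). Then
  \(n\le2\ell-4\). We claim that the \(E_\infty\)-ring
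  \(k'\defeq\tau_{\le2\ell-4}k\) is the same for both choices of~\(k\). The free
  \(E_\infty\)-algebra over \(\Sph_R\) on a class of degree~\(2\) is
  \(\bigoplus_j(\Sigma^{2j}\Sph_R)_{hS_j}\). The summands with \(j<\ell\) are
  \(\Sigma^{2j}\Sph_R\) because \(j!\) is invertible in~\(R\). The other
  summands are \(2\ell\)-connective. And \(\pi_i\Sph_R=0\) for
  \(0<i<2\ell-3\). So the map from this free algebra to~\(k\) given by~\(\beta\)
  is an isomorphism on \(\pi_i\) for \(i\le2\ell-4\). This proves the claim.

  Fix countable \(R\)-modules \(A_0,A_1\) with Moore spectra \(M_0,M_1\), and
  let \(M\defeq M_0\oplus\Sigma M_1\). It is built from copies of \(\Sph_R\) in
  dimensions \(0\), \(1\) and~\(2\). Since \(R\) is a principal ideal domain,
  any \(k[\beta^{-1}]\)-module~\(X\) with homotopy groups \(A_0,A_1\) is
  equivalent to \(k[\beta^{-1}]\otimes M\). Then
  \(\tau_{\ge0}X\simeq k\otimes M\). The connective cover is fully faithful
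  because \((\tau_{\ge0}X)[\beta^{-1}]\simeq X\). So
  \(\Aut(X)\simeq\Aut_k(k\otimes M)\).

  The fibre~\(J\) of \(k\to k'\) is \((2\ell-2)\)-connective. Base change to
  \(k'\) acts on endomorphism spectra by the map
  \(\Map(M,k\otimes M)\to\Map(M,k'\otimes M)\). Its fibre
  \(\Map(M,J\otimes M)\) is \((2\ell-4)\)-connective. Therefore,
  \[
    B\Aut(X)\to B\Aut_{k'}(k'\otimes M)
  \]
  is bijective on \(\pi_i\) for \(i\le2\ell-4\) and surjective for
  \(i=2\ell-3\). So it induces a bijection on homotopy classes of maps
  from~\(BG\). The target does not depend on the choice of~\(k\). Base change
  does not alter \(\pi_0\) and~\(\pi_1\) of the fibre. So the resulting
  bijection preserves the \(G\)-modules \(A_0\) and~\(A_1\).
\end{proof}

\section{Cubes that do not lift}
\label{sec:cubes}

Fix a prime~\(p\) and let \(I\) be the poset \(\{0<1\}\). We are going to build
a commuting cube \(N\colon I^r\to\mathfrak{Ab}\) that has no lift. Let \(Q_1\)
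be the Milnor operation of degree \(2p-1\). For \(p=2\), it agrees with
\(\Sq^3\) on reductions of integral classes.

First we choose a finite simplicial complex~\(W\) and \(w\in H^m(W;\Z)\) whose
reduction modulo~\(p\) is not killed by~\(Q_1\).

Let \(p=2\). Let \(W\) be the join of \(\RP^4\), \(\RP^2\) and~\(S^0\),
triangulated with \(16\), \(6\) and \(2\) vertices (see~\cite{Balagopalan}
for~\(\RP^4\)). So \(W\simeq\Sigma^2(\RP^4\wedge\RP^2)\), and
\(H^3(W;\F_2)=0\). Let \(a,b\) generate \(H^1(\RP^4;\F_2)\) and
\(H^1(\RP^2;\F_2)\). Let \(w\) be the double suspension of the integral
Bockstein of~\(ab\). Then \(m=5\), and \(\Sq^3w\neq0\) because
\(\Sq^3(a^2b+ab^2)=a^4b^2\).

Let \(p\) be odd. Let \(L\) be a finite \((2p+2)\)-skeleton of
\(B(\Z/p\times\Z/p)\). Let \(a_1,a_2\) be the standard classes of degree~\(1\)
and let \(y_1,y_2\) be their Bocksteins. Let \(W\) triangulate
\(\Sigma^{2p}L\) and let \(w\) be the suspension of the integral Bockstein of
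\(a_1a_2\). Then \(W\) is \(2p\)-connected and \(m=2p+3\). And \(Q_1w\neq0\)
because \(Q_1(y_1a_2-a_1y_2)=y_1y_2^p-y_1^py_2\).

Let \(v\) be the number of vertices of~\(W\) and let \(F\subseteq I^v\) be its
poset of non-empty faces. Diagrams on~\(F\) that map all arrows to equivalences
are the same as local systems on~\(W\). We denote constant diagrams by their
values. Thus \(w\in\Ext^m_F(\Z,\Z)\). Represent~\(w\) by an exact sequence of
diagrams
\[
  0\to\Z\to C_{m-1}\to\dotsb\to C_0\to\Z\to0.
\]
By pushing out the bar resolution of~\(\Z\), we arrange that all \(C_j\) take
values in finitely generated free Abelian groups. Up to the sign of~\(w\), the
complex \(C\defeq(C_j)\) is part of an exact triangle
\begin{equation}
  \label{eq:C}
  \Sigma^{m-1}\Z\to C\to\Z\xrightarrow{w}\Sigma^m\Z.
\end{equation}

Let \(r\defeq v+m-1\). So \(r=28\) if \(p=2\). For \(0\le j<m\), let
\(c_j\defeq(1,\dotsc,1,0,\dotsc,0)\in I^{m-1}\) have \(j\) zeros. Define
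\(N\) on \(I^r=I^v\times I^{m-1}\) by \(N(\sigma,c_j)\defeq C_j(\sigma)\) for
\(\sigma\in F\), and by~\(0\) at all other vertices. The maps are those
in~\(C\). The cube commutes because \(C\) is a complex and because any element
of \(I^v\) between two elements of~\(F\) lies in~\(F\).

Let \(\Tot\) be the functor that restricts a diagram on \(I^r\) to
\(F\times I^{m-1}\) and then takes the total cofibre along \(I^{m-1}\). Then
\(\Tot N\simeq C\). Since \(\Tot\) only involves restriction and finite
colimits, it is defined for modules over any ring spectrum, and it commutes with
tensoring by a bimodule.

\subsection{Odd primes}

Let \(p\) be odd and let \(\kappa\defeq\tau_{\le2p-2}\ku\).

\begin{proposition}
  \label{pro:odd}
  The cube \(N/p\) has no lift to a cube of connective \(\kappa\)-modules.
\end{proposition}

\begin{proof}
  Otherwise, applying \(\Tot\) gives a diagram~\(Y\) of connective
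  \(\kappa\)-modules on~\(F\) that lifts \(C/p\). Reduction detects equivalences
  between connective modules. So \(Y\) is a local system on~\(W\).

  The Postnikov tower of~\(\kappa\) filters~\(Y\) with layers
  \(\Sigma^{2i}C/p\) for \(0\le i<p\). Since \(m-1>2p-1\), the homotopy of each
  fibre of~\(Y\) is free over \(\F_p[\beta]/\beta^p\) on two generators, of
  degrees \(0\) and \(m-1\). Let \(Y'\defeq\tau_{\le2p-2}Y\) and
  \(Y''\defeq\tau_{\ge m-1}Y\). Their fibres are \(\kappa/p\) and
  \(\Sigma^{m-1}\kappa/p\). The space \(B\Aut_\kappa(\kappa/p)\) has no homotopy
  above degree \(2p-1\), and \(W\) is \(2p\)-connected. So \(Y'\) and \(Y''\)
  are constant.

  The triangle \(Y''\to Y\to Y'\to\Sigma Y''\) reduces to the Postnikov
  triangle of \(C/p\), which is~\eqref{eq:C} modulo~\(p\). Compose its last map
  with the unit \(\Sph\to\kappa/p\simeq Y'\). This gives a class in
  \((\kappa/p)^m(W)\) that maps to a non-zero multiple of~\(w\) in
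  \(H^m(W;\F_p)\). But the map \(\kappa/p\to\F_p\) factors through the summand
  \(\tau_{\le2p-2}k(1)\) of \(\kappa/p\), where \(k(1)\) is the first connective
  Morava K-theory. The \(k\)-invariant of this summand is~\(Q_1\). So
  \(Q_1w=0\), a contradiction.
\end{proof}

\subsection{The prime 2}

Let \(p=2\). Here the first obstruction to a lift is a natural transformation.
This will allow us to forget that \(N\) is a cube.

Let \(B\defeq\Z\otimes_\ku\Z\), viewed as a \(\Z\)-bimodule in spectra. Let
\(\eta_L,\eta_R\colon\Z\to B\) be the inclusions of the two factors. Tensor the
cofibre sequence \(\ku\to\Z\to\Sigma^3\ku\) with~\(\Z\). This gives a cofibre
sequence of left \(\Z\)-modules
\[
  \Z\xrightarrow{\eta_L}B\xrightarrow{\partial}\Sigma^3\Z.
\]
The map \(\partial\eta_R\) is the composite \(\Z\to\Sigma^3\ku\to\Sigma^3\Z\).
This is the first \(k\)-invariant of~\(\ku\), which is the integral lift of
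\(\Sq^3\). So
\begin{equation}
  \label{eq:units}
  \partial\eta_L=0,\qquad \partial\eta_R\equiv\Sq^3\bmod2.
\end{equation}
The fibre of the multiplication map \(\mu\colon B\to\Z\) has only one homotopy
group. So it is the bimodule \(\Sigma^3\Z\). Hence there is a natural cofibre
sequence
\begin{equation}
  \label{eq:gamma}
  B\otimes_\Z M\xrightarrow{\mu}M\xrightarrow{\gamma_M}\Sigma^4M
\end{equation}
for \(\Z\)-modules~\(M\). It extends to diagrams of \(\Z\)-modules, and it
commutes with restriction and colimits. In particular, it is defined for modules
over the polynomial ring \(\Z[x]\defeq\Z[x_1,\dotsc,x_r]\), which are diagrams
on the monoid \(\N^r\). Lifts of them are modules over
\(\ku[x]\defeq\ku\otimes\Sph[\N^r]\).

\begin{lemma}
  \label{lem:gamma_vanishes}
  If a diagram~\(M\) has a lift to \(\ku\)-modules, then \(\gamma_M=0\).
\end{lemma}

\begin{proof}
  Let \(M=\Z\otimes_\ku Y\). Then \(B\otimes_\Z M=\Z\otimes_\ku M\), and the
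  reduction of the canonical map \(Y\to M\) is a section for~\(\mu\).
\end{proof}

We now view \(N\) as the \(\Z[x]\)-module \(\bigoplus_{\sigma\in I^r}N(\sigma)\),
where \(x_i\) acts by the maps in the \(i\)th direction. It is free of finite
rank over~\(\Z\), and \(x_i^2=0\) on it. Let \(\rho\colon N\to N/2\) be the
quotient map.

\begin{proposition}
  \label{pro:two}
  The class \(\gamma_{N/2}\circ\rho\in\Ext^4_{\Z[x]}(N,N/2)\) is non-zero.
\end{proposition}

\begin{proof}
  Extend the cube~\(N\) by zero to the poset \(\N^r\). A diagram of Abelian
  groups on this poset is a multigraded \(\Z[x]\)-module. Forgetting the grading
  is the left Kan extension from the poset \(\N^r\) to the monoid \(\N^r\). So
  it commutes with~\(\gamma\). It is injective on \(\Ext^4(N,N/2)\), as we see
  from a multigraded free resolution of finite type. Assume that our class
  vanishes. Then it vanishes for the multigraded module and hence for the cube.
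  Applying \(\Tot\), we find that \(\gamma_{C/2}\) kills the quotient map
  \(C\to C/2\). By~\eqref{eq:gamma}, the latter is \(\mu\circ s\) for some map
  \(s\colon C\to(B\otimes_\Z C)/2\) of diagrams on~\(F\). We want to
  extend~\(s\) to a morphism of triangles
  \[
    \begin{array}{ccccccc}
      \Sigma^4\Z&\longrightarrow&C&\longrightarrow&\Z
      &\xrightarrow{\ \ w\ \ }&\Sigma^5\Z\\[2pt]
      \big\downarrow{\scriptstyle\Sigma^4s_1}&&\big\downarrow{\scriptstyle s}
      &&\big\downarrow{\scriptstyle s_0}&&\big\downarrow{\scriptstyle\Sigma^5s_1}\\[2pt]
      \Sigma^4B/2&\longrightarrow&(B\otimes_\Z C)/2&\longrightarrow&B/2
      &\xrightarrow{B\otimes w}&\Sigma^5B/2.
    \end{array}
  \]
  As a left \(\Z\)-module, \(B/2\simeq\F_2\oplus\Sigma^3\F_2\). So the group of
  maps \(\Sigma^j\Z\to B/2\) between constant diagrams is
  \(H^{-j}(W;\F_2)\oplus H^{3-j}(W;\F_2)\). This vanishes for \(j=4\). Hence
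  \(s_0\) and~\(s_1\) exist. For \(j=0\), the group is~\(\F_2\) because
  \(H^3(W;\F_2)=0\), and its generator is \(\eta_L\) modulo~\(2\). The map
  \(s_0\) is this generator because \(\mu s\) is the quotient map.

  Now view the two composites in the right square as classes in
  \((B/2)^5(W)\). The class \((B\otimes w)\circ s_0\) is the image of~\(w\)
  under~\(\eta_R\). The class \(\Sigma^5s_1\circ w\) is either~\(0\) or the
  image of~\(w\) under~\(\eta_L\). Applying~\(\partial\) and
  using~\eqref{eq:units}, we get \(\Sq^3w=0\). This contradicts the choice
  of~\(w\).
\end{proof}

Let \(P\) be a resolution of~\(N\) by finitely generated free
\(\Z[x]\)-modules. Let \(P_{\le4}\) be the complex \(P_4\to\dotsb\to P_0\) and
let \(\varepsilon\colon P_{\le4}\to N\) be the augmentation.

\begin{corollary}
  \label{cor:two}
  The map \(\rho\varepsilon\colon P_{\le4}\to N/2\) in the derived category of
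  \(\Z[x]\) does not factor through any complex that lifts to a
  \(\ku[x]\)-module.
\end{corollary}

\begin{proof}
  If it does, then \(\gamma_{N/2}\rho\varepsilon=0\) by
  Lemma~\ref{lem:gamma_vanishes} and naturality. The cone of~\(\varepsilon\)
  has homology only in degree~\(5\). So it has no non-zero map to
  \(\Sigma^4N/2\). Then \(\gamma_{N/2}\rho=0\), which contradicts
  Proposition~\ref{pro:two}.
\end{proof}

Let \(g_1,\dotsc,g_r\) be commuting elements of a group~\(G\). The ring spectrum
\(\Sph[\N]\) is free on one generator. So there is a ring map
\(\Sph[\N]\to\Sph[\Z]\) that sends the generator to the generator of~\(\Z\)
minus~\(1\). The \(r\)-fold tensor power of this map gives ring maps
\begin{equation}
  \label{eq:substitute}
  \Sph[\N^r]\to\Sph[\Z^r]\to\Sph[G],\qquad x_i\mapsto g_i-1.
\end{equation}
Thus a lift of a complex of \(G\)-modules restricts to a lift of the underlying
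complex of \(\Z[x]\)-modules.

\section{Actions on K-theory that do not lift}
\label{sec:no_lift}

Any module is the homology of a complex with zero differential. So the next
theorem shows that no fixed finite set of primes suffices in
Theorem~\ref{the:large_primes}.

\begin{theorem}
  \label{the:no_lift}
  \begin{enumerate}
  \item There is a \(\Z^{28}\)-module~\(N\), free of finite rank over~\(\Z\),
    with the following property. If \(\Z^{28}\) acts on a
    \(\Cst\)-algebra~\(A\) with \(\K_1(A)=0\), then neither \(N\) nor
    \(N\otimes\Z_{(2)}\) is a direct summand of the module \(\K_0(A)\).
  \item Let \(p\) be an odd prime. There are a poly-\(\Z\) group~\(\Pi\) and a
    \(\Pi\)-module, free of finite rank over \(\Z_{(p)}\), that is not
    \(\K_0(A)\) for any action of~\(\Pi\) with \(\K_1(A)=0\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let \(N\) be the module built above for \(p=2\), and let the generators of
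  \(\Z^{28}\) act by \(1+x_i\). If \(\K_1(A)=0\), then \(\tau_{\ge0}U(A)\)
  lifts \(\K_0(A)\). By~\eqref{eq:substitute}, the \(\Z[x]\)-module \(\K_0(A)\)
  has a lift as well. If it has \(N\) or \(N\otimes\Z_{(2)}\) as a direct
  summand, then \(\rho\) factors through it. This is impossible by
  Corollary~\ref{cor:two}.

  Now let \(p\) be odd and let \(N\) be the corresponding cube. Let
  \(\Pi_1\defeq\langle s,t\mid tst^{-1}=s^{-1}\rangle\) be the Klein bottle
  group and let \(\Pi\defeq\Pi_1^r\). It acts on
  \(N_{(p)}\defeq\bigoplus_\sigma N(\sigma)\otimes\Z_{(p)}\) as follows. The
  generator~\(t_i\) acts on the summand for~\(\sigma\) by \((-1)^{\sigma_i}\),
  and \(s_i\) acts by \(1+x_i/2\). So \(s_i-s_i^{-1}\) acts by~\(x_i\). Assume
  that this module is realised with \(\K_1(A)=0\). Then
  \(Y\defeq\tau_{\ge0}U(A)\) is a \(\ku[\Pi]\)-module with homotopy
  \(N_{(p)}[\beta]\).

  We extract a cube from~\(Y\). Let \(L_0\) and \(L_1\) be the mapping
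  telescopes of left multiplication by \(1+t\) and \(1-t\) on the right module
  \(\Sph[\Pi_1]\). Since \((s-s^{-1})(1+t)=(1-t)(s-s^{-1})\), left
  multiplication by \(s-s^{-1}\) induces a map \(L_0\to L_1\). The \(r\)-fold
  exterior tensor power of this map is a cube~\(L\) of right
  \(\Sph[\Pi]\)-modules. Inverting \(1\pm t_i\) on \(N_{(p)}\) singles out the
  eigenspaces of~\(t_i\). So the cube \(L\otimes_{\Sph[\Pi]}Y\) has homotopy
  \(N(\sigma)\otimes\Z_{(p)}[\beta]\) at~\(\sigma\), with the given maps. Its
  tensor product with \(\kappa/p\) over~\(\ku\) lifts \(N/p\). This contradicts
  Proposition~\ref{pro:odd}.
\end{proof}

\begin{example}
  Order the group \(N\oplus\Z[1/2]\) by strict positivity of the second
  coordinate. This is a simple dimension group with the order unit \((0,1)\).
  So it is \(\K_0(A)\) for a simple unital AF-algebra~\(A\) (see~\cite{EHS}).
  The group \(\Z^{28}\) acts on it by unital order automorphisms, acting
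  trivially on \(\Z[1/2]\). Each of the \(28\) generators lifts to an
  automorphism of~\(A\). By Theorem~\ref{the:no_lift}, the lifts cannot be
  chosen to commute.
\end{example}

\section{The equivariant bootstrap class is not algebraic}
\label{sec:finite}

Let \(G\) be a finite group and let \(R\) be \(\Z\) or \(\Z_{(p)}\). Let
\(E_\Z\defeq\Cont(G)\). For \(R=\Z_{(p)}\), let \(E_R\) be the tensor product of
\(\Cont(G)\) with the UHF-algebra whose \(\K_0\)-group is~\(R\). These objects
belong to \(\Free^G\subseteq\Boot^G\). Triangulated subcategories are understood
to be full. This section proves our two main theorems:

\begin{theorem}
  \label{the:main_2}
  Let \(G\) be a finite group that contains \((\Z/2)^{28}\) and let \(R\) be
  \(\Z\) or \(\Z_{(2)}\). No triangulated subcategory of \(\KK^G\) that
  contains~\(E_R\) is algebraic. In particular, \(\Boot^G\) is not algebraic.
\end{theorem}

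\begin{theorem}
  \label{the:main_odd}
  Let \(p\) be an odd prime and let \(R=\Z_{(p)}\). There is a finite product of
  finite dihedral groups~\(G\) such that no thick subcategory of \(\KK^G\) that
  contains~\(E_R\) is algebraic.
\end{theorem}

By Proposition~\ref{pro:U}, \(\K_0\) is an equivalence from the category of
direct summands of finite sums of~\(E_R\) onto the category of finitely generated
projective \(R[G]\)-modules. The bimodule \(\KK^G_j(E_R,E_R)\) vanishes for
odd~\(j\). For even~\(j\), it is isomorphic to the endomorphism ring by Bott
periodicity.

\subsection{Convolutions}

The following notion only uses the triangulated structure.

\begin{definition}
  Let \(X_n\xrightarrow{d_n}\dotsb\xrightarrow{d_1}X_0\) be a chain complex in a
  triangulated category. A \emph{convolution} of it consists of objects
  \(Y_0=X_0,Y_1,\dotsc,Y_n\) and exact triangles
  \[
    \Sigma^{j-1}X_j\to Y_{j-1}\to Y_j\to\Sigma^jX_j,\qquad 1\le j\le n,
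  \]
  such that each composite \(\Sigma^{j-1}X_j\to Y_{j-1}\to\Sigma^{j-1}X_{j-1}\)
  is \(\pm\Sigma^{j-1}d_j\).
\end{definition}

In \(\KK^G\), a convolution produces a lift:

\begin{lemma}
  \label{lem:convolution_lift}
  Let \(X_\bullet\) be a finite complex of direct summands of finite sums
  of~\(E_R\). If it has a convolution, then the complex of \(G\)-modules
  \(\K_0(X_\bullet)\) lifts to a connective \(\ku[G]\)-module.
\end{lemma}

\begin{proof}
  Let \(M_j\defeq\K_0(X_j)\) and \(F_j\defeq\tau_{\ge0}U(X_j)\). The latter is a
  direct summand of a free \((\ku\otimes\Sph_R)[G]\)-module, and it
  lifts~\(M_j\). We build \(\ku[G]\)-modules~\(y_j\) with
  \(y_j[\beta^{-1}]\simeq U(Y_j)\) out of \(F_0,\Sigma F_1,\dotsc,\Sigma^jF_j\),
  starting with \(y_0\defeq F_0\).

  The cofibre of \(F_i\to U(X_i)\) has homotopy only in degrees \(\le-2\). So
  the cofibre of \(y_{j-1}\to U(Y_{j-1})\) has homotopy only in degrees
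  \(\le j-3\). Hence this map is bijective on \(\pi_{j-1}\). Since \(F_j\) is
  projective, the attaching map \(\Sigma^{j-1}U(X_j)\to U(Y_{j-1})\) comes from a
  map \(\Sigma^{j-1}F_j\to y_{j-1}\). Let \(y_j\) be its cofibre.

  Assume by induction that the reduction of \(y_{j-1}\) is the complex
  \(M_{\le j-1}\). A map \(\Sigma^{j-1}M_j\to M_{\le j-1}\) is determined by its
  composite with the projection to \(\Sigma^{j-1}M_{j-1}\). For the reduction of
  the attaching map, this composite is \(\pm d_j\). So \(y_j\) lifts
  \(M_{\le j}\).
\end{proof}

In an algebraic category, Hochschild cohomology controls the existence of
convolutions. The next lemma is a variant of the obstruction theory
in~\cite{BKS}.

\begin{lemma}
  \label{lem:algebraic}
  Let \(\Tri\) be an algebraic triangulated category. Let \(\Lambda\) be a small
  \(R\)-linear category whose modules of arrows are free, and let
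  \(\varphi\colon\Lambda\to\Tri\) be an additive functor. Assume that the groups
  \(H_j(a,b)\defeq\Tri(\Sigma^j\varphi a,\varphi b)\) are \(R\)-modules and
  vanish for odd~\(j\). Then there are successively defined classes
  \(o_i\in\HH^i(\Lambda;H_{i-2})\) for \(i=4,6,\dotsc\) with these properties:
  \begin{enumerate}
  \item if \(o_i=0\) for \(i\le n\), then \(\varphi\) maps any complex
    \(X_n\to\dotsb\to X_0\) of formal finite sums of objects of~\(\Lambda\) to a
    complex that has a convolution;
  \item for a linear functor \(\psi\colon\Lambda'\to\Lambda\) between two such
    categories, the class \(o_4\) for \(\varphi\psi\) may be taken to be
    \(\psi^*(o_4)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a pretriangulated differential graded model of~\(\Tri\). Let \(D\) be
  its full subcategory on the objects \(\varphi a\). Tensoring with~\(R\) does
  not change its homology \(H_*\). So we may assume \(D\) to be \(R\)-linear. We
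  try to lift~\(\varphi\) to an \(A_\infty\)-functor. That is, we look for
  multilinear maps~\(f_i\) from \(i\)-tuples of composable arrows in~\(\Lambda\)
  to arrows of degree \(i-1\) in~\(D\), such that \(f_1\) lifts~\(\varphi\) and
  \begin{multline}
    \label{eq:Ainfty}
    \mathrm df_i(\lambda_1,\dotsc,\lambda_i)
    =\sum_{j=1}^{i-1}\pm f_{i-1}(\lambda_1,\dotsc,\lambda_j\lambda_{j+1},\dotsc,\lambda_i)\\
    +\sum_{j=1}^{i-1}\pm f_j(\lambda_1,\dotsc,\lambda_j)
    f_{i-j}(\lambda_{j+1},\dotsc,\lambda_i)
  \end{multline}
  with the usual signs. The maps \(f_1\) and~\(f_2\) exist because \(\varphi\)
  is a functor and the modules of arrows in~\(\Lambda\) are free. Let \(i\ge3\)
  and let \(f_1,\dotsc,f_{i-1}\) be given. The right hand side
  of~\eqref{eq:Ainfty} is a cycle, and its homology class is a Hochschild
  \(i\)-cocycle with values in \(H_{i-2}\). Let \(o_i\) be the class of this
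  cocycle. It vanishes for odd~\(i\). If \(o_i=0\), we may change \(f_{i-1}\) by
  a map into cycles so that the right hand side becomes a boundary. Then
  \(f_i\) exists. Statement~(2) follows by composing \(f_1,f_2,f_3\)
  with~\(\psi\).

  Assume that \(f_1,\dotsc,f_n\) exist, and extend them to matrices. Let
  \((X_j,d_j)\) be a complex as in~(1). Put
  \(\pm f_i(d_{j+1},\dotsc,d_{j+i})\) in the position from \(\varphi X_{j+i}\)
  to \(\varphi X_j\). The first sum in~\eqref{eq:Ainfty} vanishes on these
  arguments because \(d_jd_{j+1}=0\). What remains is the Maurer--Cartan
  equation for a one-sided twisted complex on
  \(\bigoplus\Sigma^j\varphi X_j\). Its truncations to \(0,\dotsc,j\) are
  objects~\(Y_j\) of~\(\Tri\), and they form a convolution.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main_2}}

Let \(g_1,\dotsc,g_{28}\) generate a subgroup \(H\cong(\Z/2)^{28}\) of~\(G\).
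Map \(\Z[x]\to R[G]\) by \(x_i\mapsto g_i-1\). The complex of free modules
\[
  M\defeq R[G]\otimes_{\Z[x]}P_{\le4}
\]
is \(\K_0(X_\bullet)\) for a complex \(X_4\to\dotsb\to X_0\) of finite sums
of~\(E_R\).

We claim that \(X_\bullet\) has no convolution in \(\KK^G\). Otherwise, \(M\)
lifts to a \(\ku[G]\)-module by Lemma~\ref{lem:convolution_lift}. Then it lifts
to a \(\ku[x]\)-module by~\eqref{eq:substitute}. Since \((1+x_i)^2=1\) on
\(N/2\), the latter is an \(R[H]\)-module. And \(R[H]\) is a direct summand of
\(R[G]\) as an \(R[H]\)-bimodule. So there are \(\Z[x]\)-linear maps
\[
  P_{\le4}\to M\to R[G]\otimes_{\Z[x]}N\to R[H]\otimes_{\Z[x]}N\to N/2.
\]
Their composite is \(\rho\varepsilon\). This contradicts
Corollary~\ref{cor:two} and proves the claim.

Now assume that \(E_R\) lies in an algebraic triangulated subcategory. Apply
Lemma~\ref{lem:algebraic} to the endomorphism ring of~\(E_R\), which is
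isomorphic to \(R[G]\). The class~\(o_4\) belongs to
\[
  \HH^4(R[G];R[G])\cong H^4(G;R[G]),
\]
where \(G\) acts on \(R[G]\) by conjugation. This group is killed by \(|G|\).
The pull-back of~\(o_4\) to \(R[x]\) belongs to
\[
  \HH^4(R[x];R[G])\cong H^4(\Z^{28};R[G]).
\]
The conjugation action makes \(R[G]\) a permutation module. By Shapiro's Lemma,
the last group is a direct sum of groups \(H^4(\Gamma;R)\) for subgroups
\(\Gamma\subseteq\Z^{28}\) of finite index. So it is torsion-free. Therefore,
the pull-back of~\(o_4\) vanishes. The complex \(X_\bullet\) is the image of the
complex of free \(R[x]\)-modules \(R\otimes P_{\le4}\). So it has a convolution
by Lemma~\ref{lem:algebraic}. This contradicts the claim above.\qed

\begin{example}
  The symmetric group~\(S_n\) contains \((\Z/2)^{28}\) for \(n\ge56\). So its
  equivariant bootstrap class is not algebraic.
\end{example}

\subsection{Proof of Theorem~\ref{the:main_odd}}

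Let \(N\) and~\(r\) be as in Section~\ref{sec:cubes} for the odd prime~\(p\).
Let \(D_\infty\defeq\langle s,t\mid t^2=1,\ tst=s^{-1}\rangle\). For a
power~\(q\) of~\(p\), let \(G_q\defeq(D_\infty/\langle s^q\rangle)^r\), with
generators \(s_i,t_i\). We will take \(G=G_q\) for large~\(q\).

We first need a functor that turns modules over~\(G\) back into cubes. For
\(\tau\in I^r\), let \(V_\tau\) be the free \(R\)-module with basis
\(u_\sigma\) for \(\sigma\ge\tau\). It is a right \(D_\infty^r\)-module by
\[
  u_\sigma t_i\defeq(-1)^{\sigma_i}u_\sigma,\qquad
  u_\sigma s_i\defeq
  \begin{cases}
    u_\sigma+\frac12u_{\sigma'}&\text{if }\sigma_i=0,\\
    u_\sigma&\text{if }\sigma_i=1,
  \end{cases}
\]
where \(\sigma'\) is \(\sigma\) with the \(i\)th entry raised to~\(1\). The
inclusion maps make~\(V\) a diagram on \((I^r)^{\mathrm{op}}\). The action on
\(V/p\) factors through~\(G_p\).

\begin{lemma}
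  \label{lem:test}
  For sufficiently large~\(q\), the diagram of right \(G_q\)-modules \(V/p\)
  lifts to a diagram~\(T\) of connective \(\kappa\)-modules with a right
  \(G_q\)-action.
\end{lemma}

\begin{proof}
  Let \(r=1\) first. The split inclusion \(\Sph_R\to\Sph_R^2\) realises the
  diagram~\(V\) without its group action. The obstructions to realising the
  action lie in cohomology groups of \(D_\infty=\Z/2*\Z/2\) in degrees
  \(\ge3\), with coefficients in \(R\)-modules. These vanish because \(p\) is
  odd. For general~\(r\), take the \(r\)-fold exterior tensor power of this
  realisation. Tensoring with \(\kappa/p\) gives a lift of \(V/p\) with an
  action of \(D_\infty^r\).

  This action is a map \(BD_\infty^r\to B\mathcal A\), where \(\mathcal A\) is
  the space of automorphisms of the underlying diagram of \(\kappa\)-modules.
  That diagram is a finite sum of representable diagrams tensored with
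  \(\kappa/p\). So its endomorphism spectrum is a finite sum of copies of
  \(\End_\kappa(\kappa/p)\). Thus it has only finitely many non-zero homotopy
  groups, and they are finite \(p\)-groups. Since \((s_i-1)^2\) acts by zero in
  degree~\(0\), the map \(D_\infty^r\to\pi_0\mathcal A\) factors through~\(G_q\)
  for large~\(q\).

  For any finite \(p\)-primary module~\(Z\) over one of the groups~\(G_q\),
  inflation is an isomorphism
  \begin{equation}
    \label{eq:good}
    \varinjlim_q H^*(G_q;Z)\cong H^*(D_\infty^r;Z).
  \end{equation}
  This is an instance of Serre's notion of a good group
  \cite[\S I.2.6]{Serre}. To check it, take invariants under \((\Z/2)^r\) to
  reduce to the groups \((\Z/q)^r\) and~\(\Z^r\). Then a composition series
  reduces to \(Z=\F_p\). In this case, inflation preserves the generators of
  degree~\(1\) and kills the polynomial generators of degree~\(2\).

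  Now factor our map through \(BG_q\) by induction along the finite Postnikov
  tower of \(B\mathcal A\). At each stage, the obstruction class on \(BG_q\)
  vanishes on \(BD_\infty^r\). By~\eqref{eq:good}, it vanishes for a
  larger~\(q\). The resulting lift differs on \(BD_\infty^r\) from the given one
  by a cohomology class. By~\eqref{eq:good}, we can remove this difference after
  enlarging~\(q\) again.
\end{proof}

Fix \(q\) and~\(T\) as in the lemma and let \(G\defeq G_q\). Let
\[
  x_i\defeq s_i-s_i^{-1},\qquad
  e_\sigma\defeq\prod_{i=1}^r\frac{1+(-1)^{\sigma_i}t_i}2
  \qquad\text{in }R[G].
\]
The elements \(e_\sigma\) are idempotent, and \(e_\sigma x_i=x_ie_{\sigma'}\) if
\(\sigma_i=0\). So right multiplication by the commuting elements~\(x_i\) makes
\(\sigma\mapsto R[G]e_\sigma\) a cube of projective modules. Let \(\Lambda\) be
the \(R\)-linear category spanned by the poset~\(I^r\). We get a functor
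\(\varphi\) from \(\Lambda\) to the direct summands of~\(E_R\).

We claim that \(\HH^i(\Lambda;H_j)=0\) for \(i>0\), in the notation of
Lemma~\ref{lem:algebraic}. For even~\(j\), the bimodule~\(H_j\) has the values
\(e_\sigma R[G]e_\tau\). If \(r=1\), its Hochschild cohomology is that of the
two-term complex
\[
  e_0R[G]e_0\oplus e_1R[G]e_1\to e_0R[G]e_1,\qquad
  (a,b)\mapsto ax_1-x_1b.
\]
This map is surjective because its target is spanned by the elements
\(e_0(s^j-s^{-j})\), and \(s^j-s^{-j}\) is the product of~\(x_1\) with a central
element. For general~\(r\), we get the \(r\)-fold tensor power of this complex
of free \(R\)-modules. The claim follows from the K\"unneth Formula.

Identify \(I^r\) with its opposite by reversing each coordinate. This makes
\(N\otimes R\) a contravariant functor on~\(\Lambda\). Its normalised bar
resolution is a finite complex~\(P'\) of finite sums of representable functors.
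By the Yoneda Lemma, \(P'\) is a complex of formal sums of objects
of~\(\Lambda\).

Assume that \(E_R\) lies in an algebraic thick subcategory. The claim and
Lemma~\ref{lem:algebraic} show that \(\varphi(P')\) has a convolution. By
Lemma~\ref{lem:convolution_lift}, \(\K_0(\varphi P')\) lifts to a connective
\(\ku[G]\)-module~\(y\). Then \(T\otimes_{\ku[G]}y\) is a cube of connective
\(\kappa\)-modules whose reduction is \((V/p)\otimes_{R[G]}\K_0(\varphi P')\).
The group
\[
  (V_\tau/p)\otimes_{R[G]}R[G]e_\sigma=(V_\tau/p)e_\sigma
\]
is \(\F_pu_\sigma\) if \(\tau\le\sigma\), and \(0\) otherwise. And
\(u_\sigma x_i=u_{\sigma'}\). So tensoring with \(V/p\) maps
\(R[G]e_\sigma\) to the functor represented by~\(\sigma\) modulo~\(p\),
naturally in~\(\sigma\). Hence the reduction above is \(P'/p\simeq N/p\). This
contradicts Proposition~\ref{pro:odd}.\qed

\begin{example}
  \label{exa:finite_space}
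  The same cube obstructs an algebraic model for non-simple \(\Cst\)-algebras.
  Let \(p\) be odd. Let \(X\) be the set \(I^r\) with the topology whose minimal
  open subsets are \(O_\sigma\defeq\{\tau:\tau\le\sigma\}\). A
  \(\Cst\)-algebra~\(A\) over~\(X\) gives a cube of ideals \(A(O_\sigma)\) and
  hence a cube of \(\KU\)-modules. By Proposition~\ref{pro:odd}, it cannot have
  \(\K_0\)-groups \(N\) and vanishing \(\K_1\)-groups.

  Let \(\C_\sigma\) be \(\C\) placed at the point~\(\sigma\). These objects
  generate the bootstrap class over~\(X\), and
  \(\KK_*(X;\C_\sigma,A)\cong\K_*(A(O_\sigma))\) (see~\cite{MN2}). So they span
  the linearisation of \((I^r)^{\mathrm{op}}\). Its Hochschild cohomology
  vanishes in positive degrees because the poset is contractible. If the
  bootstrap class over~\(X\) were algebraic, then the normalised bar resolution
  of~\(N\) would have a convolution by Lemma~\ref{lem:algebraic}. The last
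  object of this convolution would have \(\K_0\)-groups \(N\) and vanishing
  \(\K_1\)-groups. So the bootstrap class over the finite space~\(X\) is not
  algebraic.
\end{example}

\end{document}
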